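\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}^{d-1}}
\newcommand\T{\mathbb{T}}
\newcommand\W{\mathcal{W}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Id{\mathrm{Id}}
\newcommand\ad{\mathrm{ad}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{theo}{Theorem}

\begin{document}

\title{Spectral type of the scattering matrix in long-range scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Yafaev's question on the nature of the spectrum of the scattering matrix, for potentials which are asymptotically homogeneous of degree $-\rho$, $0<\rho\leq 1$. If distant classical trajectories are all bent towards the origin, or all away from it, there is no absolutely continuous spectrum. The spectrum is then dense pure point for almost every strength of a non-negative local perturbation, and purely singular continuous for a generic local perturbation. This covers Coulomb tails. Under an escape condition, the spectrum is instead absolutely continuous, up to finitely many eigenvalues. In the plane, for $\rho<1$, the two cases cover an open dense set of tails.
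\end{abstract}

\section{Introduction}
Let $d\geq 2$, and let $H=-\Delta+V$ on $\R^d$, with $V$ smooth and real. We assume that there are $0<\rho\leq 1$, $\varepsilon>0$ and a function $v\in C^\infty(\R^d\setminus\{0\})$, homogeneous of degree $-\rho$, such that
\begin{equation}\label{tail}
|\partial^\alpha (V-v)(x)|\leq C_\alpha |x|^{-\rho-\varepsilon-|\alpha|}\qquad\text{for } |x|\geq 1 .
\end{equation}
We call $v$ the \emph{tail} of $V$. For such potentials one uses the modified wave operators of Isozaki and Kitada \cite{IK1}, which exist and are complete. At each energy $\lambda=k^2>0$ they define a unitary operator $S$ on $L^2(\Sp)$, the scattering matrix. The energy is arbitrary, and is fixed throughout.

For a short-range potential, $S-\Id$ is compact. There is then a basis of eigenfunctions of $S$, and the arguments of the eigenvalues are the phase shifts. For a long-range potential, the spectrum of $S$ typically fills the unit circle $\T$ \cite{Y1}. If $V$ is radial, the spherical harmonics are still eigenfunctions. Yafaev asked what the structure of the spectrum is without this symmetry \cite[Chapter 9]{Y2}. We shall see that all three spectral types occur, and that a classical quantity distinguishes between singular and absolutely continuous spectrum.

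\paragraph{The deflection function}
We identify $T^*\Sp$ with the set of pairs $(\omega,y)$, where $\omega\in\Sp$ and $y\perp\omega$. Such a pair represents the line $y+\R\omega$. For $y\neq0$, set
\begin{equation}\label{defD}
D(\omega,y):=\int_\R y\cdot\nabla v(y+t\omega)\,dt .
\end{equation}
This function is smooth, and homogeneous of degree $1-\rho$ in $y$. To first order, a distant particle following the line is bent towards the origin if $D>0$, and away from it if $D<0$. We consider two situations.

\begin{hyp}\label{Ell}
The function $D$ does not vanish.
\end{hyp}

\begin{hyp}\label{Esc}
We have $\rho<1$, and there is a smooth real function $g$ on $T^*\Sp\setminus 0$, homogeneous of degree $\rho$, such that the Poisson bracket $\{D,g\}$ is everywhere positive.
\end{hyp}

Both conditions are open with respect to $v|_{\Sp}\in C^\infty(\Sp)$. The first holds for $v=c|x|^{-\rho}$ with $c\neq0$, and in particular for a Coulomb tail. We check in Section \ref{classical} that the second holds for $v=x_1|x|^{-1-\rho}$, $\rho<1$, in every dimension.

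\paragraph{Statement of the results}
Fix any open ball $B\subset\R^d$, and let $\W$ be the Fr\'echet space of real smooth functions supported in $\overline B$. We write $S_W$ for the scattering matrix of $H+W$, defined with the same modifiers as $S=S_0$.

\begin{theorem}\label{th1}
Assume Hypothesis \ref{Ell}.
\begin{enumerate}
\item[(i)] For every $W\in\W$, the spectrum of $S_W$ is $\T$, and it has no absolutely continuous part.
\item[(ii)] Let $W,w\in\W$, with $w\geq0$ and $w\not\equiv0$. For almost every $t\in\R$, the spectrum of $S_{W+tw}$ is pure point.
\item[(iii)] For $W$ in a dense $G_\delta$ subset of $\W$, the spectrum of $S_W$ is purely singular continuous.
\end{enumerate}
\end{theorem}

For instance, all the phase shifts of a radial potential with a Coulomb tail can be destroyed by an arbitrarily small perturbation, supported in an arbitrarily small ball.

\begin{theorem}\label{th2}
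Assume Hypothesis \ref{Esc}. For every $W\in\W$, the absolutely continuous spectrum of $S_W$ is $\T$, there is no singular continuous spectrum, and there are finitely many eigenvalues, counted with multiplicity. For $W$ in a dense $G_\delta$ subset of $\W$, there are no eigenvalues.
\end{theorem}

When $d=2$, the two theorems give a dichotomy.

\begin{corollary}\label{plane}
Let $d=2$ and $\rho<1$. Suppose that the restriction of $D$ to $\{|y|=1\}$ has no multiple zero, which is the case for an open dense set of tails. If $D$ has no zero, the spectrum of $S$ is purely singular. Otherwise, it is absolutely continuous apart from finitely many eigenvalues.
\end{corollary}

\begin{remark}
For $d\geq3$ we do not claim that the two hypotheses cover a dense set of tails. However, as soon as $D\not\equiv0$, the spectrum of $S_W$ is $\T$ and generically contains no eigenvalue (Lemma \ref{circle} and Proposition \ref{generic}).
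\end{remark}

\begin{remark}
One may change the modifiers so as to multiply $S$ on each side by a factor $e^{i\theta_\pm(\omega)}$, with $\theta_\pm$ smooth and real. This only adds a symbol of order zero to the phase $\Theta$ in Section \ref{background}, so the results are unchanged.
\end{remark}

\paragraph{Relation to other works}
Yafaev \cite{Y1} showed that for $1/2<\rho<1$, $S$ is a pseudodifferential operator with an oscillating symbol, and deduced that its spectrum covers $\T$ under a non-vanishing condition. The kernel of $S$ was described for all $\rho>0$ by Roux and Yafaev \cite{RY} and by Nakamura \cite{N2}.

The closest earlier work is Nakamura's partial answer \cite{N1} to Yafaev's question, which concerns the borderline decay $V=O(|x|^{-1})$. He obtained dense point spectrum for radial potentials, absence of absolutely continuous spectrum for asymptotically radial ones, and absolutely continuous spectrum for the planar potential $ax_1\langle x\rangle^{-2}$. Taking a logarithm of $S$ modulo smoothing operators, and applying Mourre theory to $S$, are ideas from that paper. Theorem \ref{th1}(iii) shows that rotation symmetry cannot be dropped from the result on point spectrum. To our knowledge, singular continuous spectrum had not been found for any potential satisfying (\ref{tail}), and the spectral type was not known for non-radial tails with $\rho<1$.

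Parts (ii) and (iii) of Theorem \ref{th1} have well-known models in abstract perturbation theory. For (ii) we follow the scheme of Simon and Wolff \cite{SW} and Howland \cite{Ho}. The analogue of (iii) for rank one perturbations is due to Gordon \cite{Go} and to del Rio, Makarov and Simon \cite{DMS}; see also \cite{AHS} for the generic absence of embedded eigenvalues of Schr\"odinger operators. Here $S_W-S$ has infinite rank and depends nonlinearly on $W$, and we use a different argument. Escape functions similar to that of Hypothesis \ref{Esc} appear in \cite{CdV} for operators of order zero.

\section{Classical deflection}\label{classical}
We write $S^p$ for the usual symbols of order $p$ and type $(1,0)$. Statements about symbols only concern large values of the fibre variable. Set
\[
m:=1-\rho\quad\text{if }\rho<1,\qquad m:=1/4\quad\text{if }\rho=1 .
\]
In both cases $0<m<1$ and $V\in S^{m-1}$. A symbol is called \emph{subordinate} if it belongs to $S^{m'}$ for some $m'<m$ when $\rho<1$, and if it belongs to $S^0$ when $\rho=1$.

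The phase of the scattering matrix is governed by
\[
X_V(\omega,y):=\int_\R\big(V(y+t\omega)-V(t\omega)\big)\,dt .
\]

\begin{lemma}\label{xray}
Modulo a subordinate symbol, $X_V$ equals $D/(1-\rho)$ if $\rho<1$, and $D\log|y|$ if $\rho=1$. In the latter case, $D(\omega,y)=-v(\omega)-v(-\omega)$.
\end{lemma}
\begin{proof}
Write $V=\chi v+V'$, where $\chi$ vanishes near $0$ and equals $1$ for $|x|\geq1$. If $\rho<1$, we may assume $\rho+\varepsilon<1$. Splitting the integral at $|t|=|y|$, and using the mean value theorem for $|t|>|y|$, gives $X_{V'}\in S^{1-\rho-\varepsilon}$. If $\rho=1$, the two terms of $X_{V'}$ are separately integrable, and $X_{V'}\in S^0$.

For $|y|\geq1$ we have $y\cdot\partial_yX_{\chi v}=D$. Integrating along rays from $|y|=1$ gives the first claim. If $\rho=1$, Euler's identity shows that the integrand in (\ref{defD}) is $-\partial_t\big(t\,v(y+t\omega)\big)$, which gives the second.
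\end{proof}

\begin{lemma}\label{examples}
Let $\rho<1$. Hypothesis \ref{Esc} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $v=x_1|x|^{-1-\rho}$.
\item[(b)] $d=2$, and the restriction of $D$ to $\{|y|=1\}$ has zeros, all of them simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $r=|y|$. The terms which are odd in $t$ integrate to zero, and $D$ is a positive multiple of $y_1r^{-\rho}$. On $T^*\Sp$ we have $\{y_1,\omega_1\}=1-\omega_1^2$, $\{r,\omega_1\}=y_1/r$ and $\{y_1,r\}=r\omega_1$. Since $y_1^2/r^2\leq1-\omega_1^2$,
\[
\{y_1r^{-\rho},\omega_1r^\rho\}=1-\omega_1^2+\rho\omega_1^2-\rho y_1^2/r^2\geq\min(\rho,1-\rho).
\]

(b) As $D(-\omega,y)=D(\omega,y)$, both components of $T^*\mathbb{S}^1\setminus0$ contain zeros of $D$. We treat the component where the fibre variable $\eta$ is positive, the other being similar. There $D=a(\theta)\eta^m$, and for $g=\gamma(\theta)\eta^\rho$ we have
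\[
\{D,g\}=ma\gamma'-\rho a'\gamma .
\]
Near each zero of $a$, take $\gamma=-\operatorname{sign}a'$. Between two consecutive zeros, write $\gamma=(\operatorname{sign}a)|a|^{\rho/m}u$, so that $\{D,g\}=m|a|^{1+\rho/m}u'$. Near the left end $u$ increases from $-\infty$, and near the right end it increases to $+\infty$. We can therefore extend it to the whole interval with $u'>0$.
\end{proof}

Adding $c|x|^{-\rho}$ to $v$ shifts $D|_{\{|y|=1\}}$ by a fixed non-zero multiple of $c$. By Sard's theorem, the open condition in Corollary \ref{plane} is thus dense. The corollary follows from Lemma \ref{examples}(b) and the two theorems.

\section{Background on microlocal analysis and scattering}\label{background}
\subsection{Pseudodifferential operators}
Let $\Psi^p$ be the class of pseudodifferential operators on $\Sp$ with symbols in $S^p$, and let $\Lambda=(2-\Delta_{\Sp})^{1/2}$. We write $P\equiv Q$ if $P-Q$ has a smooth kernel. Scalar products are linear in the first variable.

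A symmetric operator $A\in\Psi^m$ is essentially self-adjoint on $C^\infty(\Sp)$, and $e^{isA}$ preserves all Sobolev spaces. Since $m<1$, each commutator with $A$ lowers the order by $1-m$. Taylor's formula in $s$ then gives, for $P\in\Psi^p$,
\begin{equation}\label{egorov}
e^{isA}Pe^{-isA}\in\Psi^p,\qquad e^{isA}Pe^{-isA}\sim\sum_{j\geq0}\frac{(is\,\ad_A)^jP}{j!}.
\end{equation}

\subsection{Fourier integral operators with sublinear phase}
Let $\Theta(\omega,\omega',\eta)\in S^m$ be real, where $\eta\perp\omega$. For $a\in S^p$ supported near $\omega=\omega'$, let $T(\Theta,a)$ be the operator with kernel
\[
(2\pi)^{1-d}\int_{\omega^\perp}e^{i\eta\cdot(\omega-\omega')+i\Theta(\omega,\omega',\eta)}a(\omega,\omega',\eta)\,d\eta .
\]

\begin{lemma}\label{FIO}
The operator $T(\Theta,a)$ and its adjoint map $H^s$ to $H^{s-p}$ for all $s$. If $b\in S^q$, the operators $T(\Theta,a)T(\Theta,b)^*$ and $T(\Theta,b)^*T(\Theta,a)$ belong to $\Psi^{p+q}$, and their symbols equal $(a\bar b)(\omega,\omega,\eta)$ modulo $S^{p+q+m-1}$. These statements hold smoothly in parameters.
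\end{lemma}
\begin{proof}
As $\partial_\eta\Theta\to0$, the kernel is smooth off the diagonal, so we may work in a chart. After a linear change of the fibre variable, the phase is $(x-x')\cdot\xi+\Theta(x,x',\xi)$. Apply the operator to $e^{ix'\cdot\zeta}$. The region $|\xi-\zeta|>|\zeta|/2$ contributes $O(|\zeta|^{-\infty})$, by integration by parts in $x'$. In the remaining region, rescale $\xi$ by $|\zeta|$. The phase, divided by $|\zeta|$, becomes a perturbation of size $O(|\zeta|^{m-1})$ in $C^\infty$ of a non-degenerate quadratic function. By stationary phase, the result is
\[
e^{ix\cdot\zeta+iJ(x,\zeta)}\tilde a(x,\zeta),\qquad \tilde a-a(x,x,\zeta)\in S^{p+m-1},
\]
where $J\in S^m$ is real and depends only on $\Theta$.

Our operators are thus Fourier integral operators with phase $x\cdot\zeta+J$ in the sense of \cite[Chapter 10]{Ku}, where the mapping and composition properties are proved. The principal symbol of either product is $\tilde a\bar{\tilde b}$, evaluated at a point shifted by $\partial_xJ$ in $\zeta$ or by $\partial_\zeta J$ in $x$, times a Jacobian in $1+S^{m-1}$. These shifts change it by an element of $S^{p+q+m-1}$.
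\end{proof}

\subsection{The kernel of the scattering matrix}
The modifiers are built from approximate solutions
\[
u_\pm(x,\omega)=e^{ikx\cdot\omega+i\vartheta_\pm(x,\omega)}b_\pm(x,\omega).
\]
The following holds in each cone $\{\pm x\cdot\omega\geq-c|x|\}$, $c<1$, together with all derivatives in $\omega$ (see \cite{RY}). The function $(H-\lambda)u_\pm$ decays rapidly in $x$, and $b_\pm-1$ is a symbol of negative order. The phase $\vartheta_\pm\in S^m$ is real, and is obtained by iterating the eikonal equation $2k\omega\cdot\nabla\vartheta+|\nabla\vartheta|^2+V=0$. The first iterate is
\begin{equation}\label{born}
\pm\frac1{2k}\int_0^\infty\big(V(x\pm t\omega)-V(\pm t\omega)\big)\,dt .
\end{equation}
The remainder comes from $|\nabla\vartheta_\pm|^2\in S^{2m-2}$. It belongs to $S^\mu$ for every $\mu\geq0$ with $\mu>2m-1$, and is therefore subordinate.

Introduce the current $\mathbf{j}=\overline{u_+(x,\omega)}\,\nabla u_-(x,\omega')-u_-(x,\omega')\,\nabla\overline{u_+(x,\omega)}$.

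\begin{theo}[\cite{IK2}, \cite{RY}]
The kernel of $S$ is smooth off the diagonal. For $\omega,\omega'$ near a point $\nu\in\Sp$, it differs by a smooth function from the oscillatory integral\footnote{In \cite{RY} the transport equations are solved to a finite order, and the remainder is $C^p$ with $p$ as large as we wish. The form given here follows by asymptotic summation of the amplitudes.}
\begin{equation}\label{flux}
-\pi i\,k^{d-2}(2\pi)^{-d}\int_{\nu^\perp}\mathbf{j}\cdot\nu\,dy .
\end{equation}
\end{theo}

We need a version of this formula which is global on the sphere.

\begin{lemma}\label{global}
We have $S\equiv T(\Theta,a)$, where $a\in S^0$, the symbol $a(\omega,\omega,\eta)-1$ has negative order, and
\begin{equation}\label{diag}
\Theta(\omega,\omega,\eta)=-\frac1{2k}X_V(\omega,-\eta/k)\quad\text{modulo a subordinate symbol.}
\end{equation}
\end{lemma}
\begin{proof}
We first show that $\nu$ may be replaced by $\omega$ in (\ref{flux}). The map
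\[
F(t,y)=y-t(y\cdot\omega)\omega,\qquad (t,y)\in[0,1]\times\nu^\perp,
\]
deforms $\nu^\perp$ into $\omega^\perp$ inside the cones where both $u_\pm$ are approximate solutions. There, $\operatorname{div}\mathbf{j}$ decays rapidly. Let $\beta$ be the flux form of $\mathbf{j}$, and let $\chi\in C_c^\infty(\nu^\perp)$ equal $1$ near $0$. By Stokes' formula, the two fluxes, cut off by $\chi(\delta y)$, differ by
\[
\int\chi(\delta y)\,F^*d\beta+\int d\big(\chi(\delta y)\big)\wedge F^*\beta .
\]
As $\delta\to0$, the first term tends to a smooth function of $(\omega,\omega')$. The second is an oscillatory integral whose amplitude tends to $0$ in $S^1$, and whose phase has an $\omega'$-gradient of size at least $c|y|$ for large $y$. It therefore tends to $0$ as a distribution.

Now take $\nu=\omega$ and $\eta=-ky$, and cut off near the diagonal. We obtain $T(\Theta,a)$ with
\[
\Theta=\vartheta_-(-\eta/k,\omega')-\vartheta_+(-\eta/k,\omega),
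\]
and with $a-\frac12(1+\omega\cdot\omega')$ of negative order near the diagonal. Formula (\ref{diag}) follows from (\ref{born}).
\end{proof}

\subsection{Local perturbations}
From now on, $W$ may be any bounded real function supported in $\overline B$. We recall some standard facts of stationary scattering theory, see \cite{IK2}, \cite{RY}, \cite{Y3}.

The resolvent $R_W=(H+W-\lambda-i0)^{-1}$, as an operator on $L^2(B)$, exists and is norm continuous in $W\in L^\infty$. Let $Z_Wf\in L^2(B)$ be the restriction to $B$ of the scattering solution with incoming data $f\in L^2(\Sp)$, with the spectral normalization. It satisfies $(H+W-\lambda)Z_Wf=0$. By unique continuation, it vanishes on no open set unless $f=0$. We have $Z_W=(\Id-R_WW)Z_0$, and
\begin{equation}\label{pert}
S_{W'}-S_W=-2\pi i\,S_WZ_W^*(W'-W)Z_{W'} .
\end{equation}
The kernel of $Z_0$ is the distorted plane wave, which is smooth in $\omega$ by the microlocal resolvent estimates used in \cite{IK2}, \cite{RY}. Hence $Z_W\Lambda^s$ is bounded for every $s$. In particular $Z_W$ is Hilbert--Schmidt, $S_W$ is norm continuous in $W$, and $S_W\equiv S$.

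\section{Normal form}
The next proposition reduces the study of $S_W$, modulo smoothing operators, to that of a single self-adjoint operator.

\begin{proposition}\label{normal}
There is a self-adjoint $A\in\Psi^m$ such that $S_W\equiv e^{iA}$ for all $W$. If $\rho<1$, the symbol of $A$ is $c\,D(\omega,-\eta)$ modulo a subordinate symbol, for a constant $c\neq0$. If $\rho=1$, then $A+(2k)^{-1}D(\omega)\log\Lambda\in\Psi^0$.
\end{proposition}
\begin{proof}
We join $S$ to the identity, and then take the logarithm of this path.

\paragraph{A path to the identity}
Let $\Theta,a$ be as in Lemma \ref{global}. Let $a_0(\omega,\omega')$ be $\frac12(1+\omega\cdot\omega')$ times the cut-off used there, so that $T(0,a_0)=\Id$ and $a-a_0$ has negative order. For $0\leq t\leq1$, set
\[
a_t=(1-t)a_0+ta,\qquad T_t=T(t\Theta,a_t).
\]
By Lemma \ref{FIO}, $T_tT_t^*-\Id$ and $T_t^*T_t-\Id$ are pseudodifferential operators of negative order. Let $C_t\in\Psi^0$ be a symmetric asymptotic sum of the binomial series for $(T_tT_t^*)^{-1/2}$, and put $U_t=C_tT_t$. Then $U_tU_t^*\equiv\Id$. Since $T_t$ has a left parametrix, we also have $U_t^*U_t\equiv\Id$. Moreover $U_0\equiv\Id$, and $U_1\equiv S$ because $S$ is unitary.

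We have $\dot T_t=T(t\Theta,i\Theta a_t+a-a_0)$. By Lemma \ref{FIO} again, $-i\dot U_tU_t^*$ belongs to $\Psi^m$, and its symbol is $\Theta(\omega,\omega,\eta)$ modulo $S^{\max(2m-1,0)}$. Differentiating $U_tU_t^*\equiv\Id$ shows that this operator is symmetric modulo smoothing operators. If $B_t$ is its symmetric part, we get
\begin{equation}\label{evol}
\dot U_t\equiv iB_tU_t .
\end{equation}

\paragraph{The logarithm}
We use the expansion of Magnus \cite{Ma}. For a smooth symmetric family $A_t\in\Psi^m$, Duhamel's formula and (\ref{egorov}) give
\[
\frac{d}{dt}e^{iA_t}=i\tilde B_te^{iA_t},\qquad \tilde B_t=\int_0^1e^{isA_t}\dot A_te^{-isA_t}ds\sim\sum_{j\geq0}\frac{(i\,\ad_{A_t})^j\dot A_t}{(j+1)!}.
\]
To solve $\tilde B_t\equiv B_t$, set $A_t^{(0)}=\int_0^tB_s\,ds$ and
\[
A_t^{(N+1)}=\int_0^t\Big(B_s-\sum_{j=1}^{N+1}\frac{(i\,\ad_{A_s^{(N)}})^j\dot A_s^{(N)}}{(j+1)!}\Big)ds .
\]
These operators are symmetric. By induction, $A_t^{(N+1)}-A_t^{(N)}\in\Psi^{m-(N+1)(1-m)}$, smoothly in $t$. An asymptotic limit $A_t$, chosen symmetric and with $A_0=0$, satisfies $\tilde B_t\equiv B_t$.

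By (\ref{evol}), the derivative of $e^{-iA_t}U_t$ is smoothing. Hence $S\equiv e^{iA}$ with $A=A_1$. The symbol of $A$ is $\Theta(\omega,\omega,\eta)$ modulo $S^{\max(2m-1,0)}$, and this error is subordinate. We conclude by (\ref{diag}) and Lemma \ref{xray}.
\end{proof}

Our first application identifies the spectrum as a set. For $\rho<1$, we prove that certain spectral measures equidistribute by showing that their moments vanish in the limit. This is the method used for phase shifts in \cite{GHZ} and \cite{In}.

\begin{lemma}\label{circle}
If $D\not\equiv0$, the spectrum of $S_W$ is $\T$ for every $W$.
\end{lemma}
\begin{proof}
Suppose first that $\rho<1$, and let $\sigma$ be the homogeneous principal symbol of $A$. By Euler's identity, $\partial_\eta\sigma\not\equiv0$. We may thus choose volume-preserving local coordinates $x$, and a ball $\mathcal{O}\subset\R^{d-1}\setminus\{0\}$, such that $\partial_{\xi_1}\sigma(0,\xi)\neq0$ on $\mathcal{O}$. For $\hat u\in C_c^\infty(\mathcal{O})$, let $u_h$ be the function $h^{-(d-1)/2}u(x/h)$, cut off to the chart. Extend $x_1$ smoothly to the sphere. Then $\|x_1u_h\|=O(h)$, and $u_h\to0$ weakly as $h\to0$.

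Fix such a $u$ with $\|u\|=1$, and an integer $j\neq0$. By (\ref{egorov}), the operator $P=e^{-ijA}x_1e^{ijA}-x_1$ belongs to $\Psi^{m-1}$, with principal symbol $-j\partial_{\xi_1}\sigma$. Define $u'$ by $-j\partial_{\xi_1}\sigma(0,\xi)\widehat{u'}=\hat u$. Rescaling gives $h^{m-1}Pu'_h=u_h+o(1)$ in $L^2$. Therefore
\[
\langle e^{ijA}u_h,u_h\rangle=h^{m-1}\big(\langle e^{ijA}u'_h,x_1u_h\rangle-\langle e^{ijA}x_1u'_h,u_h\rangle\big)+o(1)=O(h^m)+o(1).
\]
As $S_W^j-e^{ijA}$ is compact, $\langle S_W^ju_h,u_h\rangle\to0$. The spectral measures of $S_W$ in the states $u_h$ thus converge to the uniform measure on $\T$, and the spectrum is $\T$.

If $\rho=1$, pick $\omega_0$ with $D(\omega_0)\neq0$ and a unit covector $\eta_0$ at $\omega_0$. Let $\sigma$ now be the real part of a full symbol of $A$ near $\omega_0$. A normalized Gaussian packet $u_R$ at $(\omega_0,R\eta_0)$, of width $R^{-1/2}$, tends weakly to $0$ and satisfies
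\[
\|(A-\sigma(\omega_0,R\eta_0))u_R\|=O(R^{m-1/2})=o(1).
\]
The function $R\mapsto\sigma(\omega_0,R\eta_0)$ is continuous and unbounded, so it takes each value modulo $2\pi$ along a sequence $R\to\infty$. This gives a Weyl sequence for $S_W$ at each point of $\T$.
\end{proof}

The second application is that, under Hypothesis \ref{Ell}, the eigenfunctions of $A$ have very little mass at low frequencies.

\begin{lemma}\label{basis}
Assume Hypothesis \ref{Ell}. Then $A$ has an orthonormal basis of eigenfunctions $(g_j)_{j\geq1}$, and $\|\Lambda^{-s}g_j\|=O(j^{-3})$ if $s$ is large enough.
\end{lemma}
\begin{proof}
Let $q(r)=r^m$ if $\rho<1$, and $q(r)=\log r$ if $\rho=1$. Proposition \ref{normal} gives
\[
c\|q(\Lambda)u\|-C\|u\|\leq\|Au\|\leq C\|q(\Lambda)u\| .
\]
So $A$ has compact resolvent. Order its eigenvalues $\alpha_j$ by increasing modulus. By the min-max principle, $|\alpha_j|\geq c\,q(j^{1/(d-1)})-C$. Hence, if $\delta>0$ is small, $j$ is large and $R=j^\delta$, we have $\|Au\|\leq\frac12|\alpha_j|\|u\|$ whenever $u=\mathbf{1}_{\Lambda\leq2R}\,u$.

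Take $\chi_1,\dots,\chi_N\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, with $\chi_{l+1}=1$ near $\operatorname{supp}\chi_l$, and set $\Pi_l=\chi_l(\Lambda/R)$. The symbolic calculus gives $[\Pi_l,A]=O(R^{m-1})$ and $[\Pi_l,A](\Id-\Pi_{l+1})=O(R^{-\infty})$ on $L^2$. From $(\alpha_j-A)\Pi_lg_j=[\Pi_l,A]g_j$, we deduce
\[
\|\Pi_lg_j\|\leq CR^{m-1}\|\Pi_{l+1}g_j\|+O(R^{-\infty}).
\]
Since $N$ is arbitrary, $\|\mathbf{1}_{\Lambda\leq R}\,g_j\|=O(R^{-\infty})$. It follows that $\|\Lambda^{-s}g_j\|=O(j^{-\delta s})$.
\end{proof}

\section{Proof of Theorem \ref{th1}}
All three parts use the following form of the classical expansion in generalized eigenfunctions.

\begin{lemma}\label{gen}
Let $U$ be a unitary operator on $L^2(\Sp)$, with spectral measure $E$. Let $K$ be an injective Hilbert--Schmidt operator from $L^2(\Sp)$ to a separable Hilbert space. For all $z\in\T$ outside an $E$-null set, there is a sequence $h_p\in L^2(\Sp)$ such that
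\[
\|(U-z)h_p\|\to0\qquad\text{and}\qquad Kh_p\to\varphi\neq0 .
\]
\end{lemma}
\begin{proof}
The finite measure $\mu(I)=\Tr(KE(I)K^*)$ has the same null sets as $E$, because $K$ is injective. Let $(e_l)$ be an orthonormal basis of the target space. We have $\|KE(I)K^*e_l\|\leq\mu(I)$, so this vector measure has a bounded density $\varphi_l$ with respect to $\mu$. Moreover $\sum_l\langle\varphi_l,e_l\rangle=1$ almost everywhere.

Let $I$ be an arc centred at $z$ and shrinking to $z$. By the differentiation theorem, for $\mu$-almost every $z$ we have $\liminf\mu(I)/|I|>0$, and there is an $l$ such that $KE(I)K^*e_l/\mu(I)\to\varphi_l(z)\neq0$. The vectors $h_I=E(I)K^*e_l/\mu(I)$ satisfy $\|h_I\|^2\leq1/\mu(I)$. Hence $\|(U-z)h_I\|^2\leq|I|^2/\mu(I)\to0$.
\end{proof}

\subsection{Singular spectrum and point spectrum}
\begin{proposition}\label{null}
Assume Hypothesis \ref{Ell}. There is a set $\mathcal{N}\subset\T$ of Lebesgue measure zero, independent of $W$, which carries the continuous part of the spectral measure of every $S_W$.
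\end{proposition}
\begin{proof}
Write $U=e^{iA}$ and $Ug_j=z_jg_j$. Let $K=\Lambda^{-s}$, with $s$ as in Lemma \ref{basis}; this operator is Hilbert--Schmidt. Define
\[
\mathcal{N}=\Big\{z\in\T;\ \sum_j\frac{\|Kg_j\|^2}{|z-z_j|^2}=\infty\Big\}.
\]
For almost every $z$ we have $|z-z_j|\geq j^{-2}$ for large $j$, so $\mathcal{N}$ has measure zero. For $z\notin\mathcal{N}$, both $(U-z)^{-1}K$ and $K(U-z)^{-1}$ define Hilbert--Schmidt operators.

By Proposition \ref{normal}, $S_W=U+KMK$ with $M$ bounded. Let $z\notin\mathcal{N}$ be a point at which Lemma \ref{gen} holds for $S_W$ and $K$. Then $(U-z)h_p\to-KM\varphi$. Set
\[
f=-(U-z)^{-1}KM\varphi\in L^2(\Sp).
\]
We have $(U-z)(h_p-f)\to0$. Applying $K(U-z)^{-1}$ gives $Kf=\varphi$. Thus $f\neq0$ and $(U-z)f=-KMKf$, which means that $z$ is an eigenvalue of $S_W$. The spectral measure of $S_W$ is therefore carried by the union of $\mathcal{N}$ and a countable set.
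\end{proof}

Part (i) of the theorem follows from Proposition \ref{null} and Lemma \ref{circle}.

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
We use spectral averaging in the form given by Birman and Solomyak \cite{BS}. Write $S(t)=S_{W+tw}$, and let $E_t$ be its spectral measure. By (\ref{pert}), we have in trace norm
\[
\dot S(t)=-iS(t)Q_t,\qquad Q_t=2\pi Z_{W+tw}^*\,w\,Z_{W+tw}\geq0 .
\]
The operator $Q_t$ is injective, since $w>0$ on an open set. For $t_0<t_1$, consider the finite measure $\nu(I)=\int_{t_0}^{t_1}\Tr(Q_tE_t(I))\,dt$. For $j\geq1$,
\[
\Tr\big(S(t_1)^j-S(t_0)^j\big)=-ij\int_{t_0}^{t_1}\Tr\big(S(t)^jQ_t\big)\,dt=-ij\int_\T z^j\,d\nu .
\]
On the other hand, $S(t_1)-S(t_0)$ is of trace class. By Krein's trace formula for unitary operators \cite{Kr}, the left side equals $ij\int_0^{2\pi}e^{ij\theta}\xi(\theta)\,d\theta$, for a real function $\xi\in L^1$ independent of $j$. The real measure $\nu+\xi\,d\theta$ thus has no non-zero Fourier mode except the constant one. Hence $\nu$ is absolutely continuous, and $\nu(\mathcal{N})=0$.

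Since $Q_t$ is injective, $E_t(\mathcal{N})=0$ for almost every $t$. By Proposition \ref{null}, the spectrum of $S(t)$ is then pure point.
\end{proof}

\subsection{Generic absence of eigenvalues}
Part (iii) follows from part (i) and the next proposition.

\begin{proposition}\label{generic}
If $D\not\equiv0$, the set of $W\in\W$ such that $S_W$ has no eigenvalue is a dense $G_\delta$.
\end{proposition}
\begin{proof}
If the statement failed, some eigenvalue would survive all small perturbations. We shall move it onto nearby points of the spectrum, and show that it would then have to satisfy too many orthogonality conditions.

\paragraph{A persistent eigenvalue}
For a unit vector $e$, let $\mathcal{F}_e$ be the set of bounded $W$ such that $S_W$ has a unit eigenvector $f$ with $|\langle f,e\rangle|^2\geq3/4$. The corresponding eigenvalue $z(W)$ is unique. Let $f(W)$ be the projection of $e$ on its eigenspace.

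Suppose that $W_n\in\mathcal{F}_e$ and $W_n\to W$ uniformly. Along a subsequence, $z(W_n)\to z_*$, $\|f(W_n)\|^2\to a_*\geq3/4$, and $f(W_n)\to f_*$ weakly. Then
\[
S_Wf_*=z_*f_*,\qquad\langle f_*,e\rangle=a_*,\qquad\|f_*\|^2\leq a_* .
\]
It follows that $W\in\mathcal{F}_e$, that $z_*=z(W)$, and that $\|f(W)\|^2\geq a_*$. If equality holds here, then $f_*=f(W)$ and the convergence is strong. Thus $\mathcal{F}_e$ is closed, $z$ is continuous, $\|f\|$ is upper semicontinuous, and $f$ is continuous wherever $\|f\|$ is.

As $e$ runs through a countable dense subset of the unit sphere, the union of the $\mathcal{F}_e$ is the set of $W$ for which $S_W$ has an eigenvalue. By Baire's theorem, it suffices to show that $\mathcal{F}_e\cap\W$ has empty interior in $\W$.

Suppose the contrary. For some $l\geq1$, the closed set $\mathcal{F}_e$ then contains an open ball of the closure of $\W$ in $C^l$. Being semicontinuous, $\|f\|$ has a point of continuity $W$ in this ball. For $\delta$ small in this Banach space, write
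\[
z(W+\delta)=z(W)e^{-i\theta(\delta)},\qquad f_\delta=f(W+\delta),\qquad\psi_\delta=Z_{W+\delta}f_\delta ,
\]
where $\theta$ is real and continuous, and $\theta(0)=0$. As $\delta\to0$ we have $f_\delta\to f_0$. By elliptic regularity, $\psi_\delta\to\psi_0$ in $C^l_{\mathrm{loc}}(B)$.

Choose a ball $B'\Subset B$ on whose closure $\psi_0$ does not vanish. We now restrict $\delta$ to the real Banach space $\mathcal{X}$, defined as the closure of $C_c^\infty(B')$ in $C^l$. Then
\begin{equation}\label{ratio}
\psi_\delta/\psi_0\to1\quad\text{in }C^l(\overline{B'})\quad\text{as }\|\delta\|_{\mathcal{X}}\to0 .
\end{equation}

\paragraph{Two consequences of the eigenvalue equation}
By (\ref{pert}), we have for every $h\in L^2(\Sp)$
\begin{equation}\label{pair}
\big\langle f_\delta,\ h-\overline{z(W+\delta)}\,S_Wh\big\rangle=2\pi i\int_{B'}\delta\,\psi_\delta\,\overline{Z_Wh}.
\end{equation}
For $h=f_0$, the left side is $(1-e^{-i\theta(\delta)})\langle f_\delta,f_0\rangle$. Hence
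\begin{equation}\label{speed}
\theta(\delta)=\ell(\delta)+o(\|\delta\|_{\mathcal{X}}),\qquad\text{where }\ \ell(\delta)=\frac{2\pi}{\|f_0\|^2}\int_{B'}\delta\,|\psi_0|^2 .
\end{equation}

Next, apply Lemma \ref{gen} to $S_W$, with $Kh=(Z_Wh)|_{B'}$. By Lemma \ref{circle}, the spectral measure of $S_W$ has full support. So there are $\theta_n\to0$, $\theta_n\neq0$, such that the lemma holds at $z(W)e^{-i\theta_n}$, with a non-zero limit $\varphi_n\in L^2(B')$. Inserting the corresponding sequence $h_p$ in (\ref{pair}) gives
\begin{equation}\label{orth}
\int_{B'}\delta\,\psi_\delta\,\overline{\varphi_n}=0\qquad\text{whenever }\theta(\delta)=\theta_n .
\end{equation}

\paragraph{The contradiction}
Define $L_n:\mathcal{X}\to\mathbb{C}$ by $L_n(u)=\int_{B'}u\,\psi_0\,\overline{\varphi_n}$. It is not zero, and we rescale $\varphi_n$ so that $\|L_n\|=1$. The space $\mathcal{X}$ is stable under multiplication by real $C^l$ functions. Thus (\ref{ratio}) and (\ref{orth}) imply, uniformly in $n$,
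\begin{equation}\label{small}
|L_n(\delta)|\leq C\|\psi_\delta/\psi_0-1\|_{C^l}\|\delta\|_{\mathcal{X}}=o(\|\delta\|_{\mathcal{X}})\qquad\text{whenever }\theta(\delta)=\theta_n .
\end{equation}

Fix $w\in\mathcal{X}$ with $\ell(w)=1$, and let $u$ lie in the unit ball of $\ker\ell$. By (\ref{speed}), $\theta(\theta_nu+tw)=t+o(|\theta_n|)$, uniformly in $u$ and in $|t|\leq2|\theta_n|$. For large $n$, the intermediate value theorem gives $t=\theta_n(1+o(1))$ such that $\theta(\theta_nu+tw)=\theta_n$. Dividing (\ref{small}) by $|\theta_n|$, we find that $L_n(u+w)\to0$, uniformly in $u$.

The choice $u=0$ gives $L_n(w)\to0$. Hence $L_n\to0$ uniformly on the unit ball of $\ker\ell$ as well. Since $\mathcal{X}=\ker\ell\oplus\R w$, this contradicts $\|L_n\|=1$.
\end{proof}

\section{Proof of Theorem \ref{th2}}
We use the following case of Mourre's theorem for unitary operators.

\begin{theo}[\cite{ABCF}, \cite{FRT}]
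Let $U$ be unitary and $G$ self-adjoint, and suppose that $t\mapsto e^{-itG}Ue^{itG}$ is strongly $C^2$. If $U^*[G,U]\geq c+K$ with $c>0$ and $K$ compact, then $U$ has no singular continuous spectrum, and has finitely many eigenvalues, counted with multiplicity.
\end{theo}

Let $G\in\Psi^\rho$ be symmetric, with principal symbol $\pm g(\omega,-\eta)$. As $\rho<1$, it is essentially self-adjoint on $C^\infty(\Sp)$, a space which $S_W$ and $S_W^*$ preserve. By Proposition \ref{normal} and (\ref{egorov}),
\[
P:=S_W^*GS_W-G\equiv e^{-iA}Ge^{iA}-G
\]
belongs to $\Psi^{\rho+m-1}=\Psi^0$. Modulo a symbol of negative order, its symbol is a non-zero multiple of $\{D,g\}(\omega,-\eta)$. We choose the sign of $G$ so that this multiple is positive. G{\aa}rding's inequality then gives $P\geq c+K$, with $c>0$ and $K$ compact.

On $C^\infty(\Sp)$, we have
\[
[G,S_W]=S_WP,\qquad[G,[G,S_W]]=S_W\big(P^2+[G,P]\big).
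\]
Both operators are bounded, which gives the required regularity. The theorem above therefore applies to $S_W$.

Hypothesis \ref{Esc} implies $D\not\equiv0$. By Lemma \ref{circle} the spectrum of $S_W$ is $\T$, and since the singular subspace has finite dimension, so is its absolutely continuous spectrum. The last assertion of Theorem \ref{th2} is Proposition \ref{generic}. \qed

\begin{thebibliography}{ABCF06}
\bibitem[AHS89]{AHS} S. Agmon, I. Herbst and E. Skibsted. Perturbation of embedded eigenvalues in the generalized $N$-body problem. \emph{Comm. Math. Phys.} 122, 1989.
\bibitem[ABCF06]{ABCF} M. A. Astaburuaga, O. Bourget, V. H. Cort\'es and C. Fern\'andez. Floquet operators without singular continuous spectrum. \emph{J. Funct. Anal.} 238, 2006.
\bibitem[BS75]{BS} M. Sh. Birman and M. Z. Solomyak. Remarks on the spectral shift function. \emph{J. Soviet Math.} 3, 1975.
\bibitem[CdV20]{CdV} Y. Colin de Verdi\`ere. Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves. \emph{Anal. PDE} 13, 2020.
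\bibitem[dRMS94]{DMS} R. del Rio, N. Makarov and B. Simon. Operators with singular continuous spectrum II. Rank one operators. \emph{Comm. Math. Phys.} 165, 1994.
\bibitem[FRT13]{FRT} C. Fern\'andez, S. Richard and R. Tiedra de Aldecoa. Commutator methods for unitary operators. \emph{J. Spectr. Theory} 3, 2013.
\bibitem[GHZ15]{GHZ} J. Gell-Redman, A. Hassell and S. Zelditch. Equidistribution of phase shifts in semiclassical potential scattering. \emph{J. Lond. Math. Soc.} 91, 2015.
\bibitem[Gor94]{Go} A. Ya. Gordon. Pure point spectrum under 1-parameter perturbations and instability of Anderson localization. \emph{Comm. Math. Phys.} 164, 1994.
\bibitem[How87]{Ho} J. S. Howland. Perturbation theory of dense point spectra. \emph{J. Funct. Anal.} 74, 1987.
\bibitem[Ing18]{In} M. Ingremeau. Equidistribution of phase shifts in trapped scattering. \emph{J. Spectr. Theory} 8, 2018.
\bibitem[IK85a]{IK1} H. Isozaki and H. Kitada. Modified wave operators with time-independent modifiers. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32, 1985.
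\bibitem[IK85b]{IK2} H. Isozaki and H. Kitada. Scattering matrices for two-body Schr\"odinger operators. \emph{Sci. Papers College Arts Sci. Univ. Tokyo} 35, 1985.
\bibitem[Kre62]{Kr} M. G. Krein. On perturbation determinants and a trace formula for unitary and self-adjoint operators. \emph{Dokl. Akad. Nauk SSSR} 144, 1962.
\bibitem[Kum81]{Ku} H. Kumano-go. \emph{Pseudo-differential operators}. MIT Press, 1981.
\bibitem[Mag54]{Ma} W. Magnus. On the exponential solution of differential equations for a linear operator. \emph{Comm. Pure Appl. Math.} 7, 1954.
\bibitem[Nak20]{N1} S. Nakamura. Remarks on scattering matrices for Schr\"odinger operators with critically long-range perturbations. \emph{Ann. Henri Poincar\'e} 21, 2020.
\bibitem[Nak22]{N2} S. Nakamura. Long-range scattering matrix for Schr\"odinger-type operators. \emph{Anal. PDE} 15, 2022.
\bibitem[RY03]{RY} Ph. Roux and D. Yafaev. The scattering matrix for the Schr\"odinger operator with a long-range electromagnetic potential. \emph{J. Math. Phys.} 44, 2003.
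\bibitem[SW86]{SW} B. Simon and T. Wolff. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. \emph{Comm. Pure Appl. Math.} 39, 1986.
\bibitem[Yaf98]{Y1} D. Yafaev. The scattering amplitude for the Schr\"odinger equation with a long-range potential. \emph{Comm. Math. Phys.} 191, 1998.
\bibitem[Yaf00]{Y2} D. Yafaev. \emph{Scattering theory: some old and new problems}. Lecture Notes in Mathematics 1735, Springer, 2000.
\bibitem[Yaf10]{Y3} D. Yafaev. \emph{Mathematical scattering theory. Analytic theory}. American Mathematical Society, 2010.
\end{thebibliography}
\end{document}
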